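# A short proof of Liggett's limit theorems for the symmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liggett proved Poisson and normal limit theorems for the extremal stationary measures of the symmetric exclusion process, and a central limit theorem for the current out of a half line. We give short proofs of all three. The stability property behind them is reduced to the convexity of a disk. The variance of the current is bounded below by the probability of returning to the initial configuration, with no estimate of covariances.

## 1. Introduction

Let $p(x,y)=p(y,x)$ be an irreducible transition matrix on a countable set $S$. The symmetric exclusion process $\eta_t$ on $\{0,1\}^S$ exchanges the values at sites $x$ and $y$ at rate $p(x,y)$. Chapter VIII of Liggett (1985) contains the general theory.

Borcea, Brändén and Liggett (2009) showed that this evolution preserves stability, a condition on the zeros of the generating polynomial. Liggett (2009) deduced that the number of particles in a set is distributed as a sum of independent Bernoulli variables. He combined this with covariance estimates to obtain the three theorems below. Our purpose is to prove them more simply, including the stability result on which they rest.

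The first two concern stationary measures. Let $\alpha:S\to[0,1]$ be harmonic, meaning that $\sum_y p(x,y)\alpha(y)=\alpha(x)$ for all $x$. When the process starts from the product measure with marginals $\alpha(x)$, its law converges as $t\to\infty$ to a measure $\mu_\alpha$. These limits are the extremal stationary measures (Liggett (1985), Chapter VIII).

Write $p^{(k)}$ for the $k$-step transition probabilities and $X_t$ for the continuous time chain with jump rates $p(x,y)$. For $A\subset S$, put

$$N(A)=\sum_{x\in A}\eta(x),\qquad \alpha(A)=\sum_{x\in A}\alpha(x),\qquad V(A)=\sum_{x\in A}\alpha(x)[1-\alpha(x)],$$

$$G(x,A)=\sum_{k\ge0}p^{(k)}(x,A)=\int_0^\infty P^x(X_s\in A)\,ds .$$

Finally, let

$$\Delta(x,y)=p(x,y)[\alpha(x)-\alpha(y)]^2,\qquad \Phi(\alpha)=\sum_{x,y}\Delta(x,y).$$

In Theorems 1 and 2, $\alpha$ is harmonic with $\Phi(\alpha)<\infty$, and $\eta$ has law $\mu_\alpha$. The sets $S_n\subset S$ may be infinite, provided that the means $\alpha(S_n)$ are finite. The symbol $\Rightarrow$ denotes convergence in distribution.

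**Theorem 1.** *Assume that*

(a) $\sup_{x\in S_n}\alpha(x)\to0$ *and* $\alpha(S_n)\to\lambda<\infty$,

(b) $\sup_{x,n}G(x,S_n)<\infty$.

*Then* $N(S_n)\Rightarrow \mathrm{Poisson}(\lambda)$.

**Theorem 2.** *Assume that $V(S_n)\to\infty$ and*

$$\liminf_{n\to\infty}\frac{V(S_n)}{\sup_xG(x,S_n)}>\Phi(\alpha).\tag{1.1}$$

*Then*

$$\frac{N(S_n)-\alpha(S_n)}{\sqrt{\operatorname{Var}N(S_n)}}\Rightarrow\mathcal N(0,1).$$

*The ratio $\operatorname{Var}N(S_n)/V(S_n)$ is at most $1$ and stays bounded away from $0$ as $n\to\infty$. It tends to $1$ when the left side of (1.1) is infinite.*

The third theorem answers a question of Pemantle (2000). Take $S=\mathbb Z$ and $p(x,y)=p(y-x)$. Start with particles at exactly the sites $x\le0$, and let $W_t=\sum_{x>0}\eta_t(x)$.

**Theorem 3.** *Assume that $\sigma^2=\sum_n n^2p(n)<\infty$. Then, as $t\to\infty$,*

$$\frac{W_t-EW_t}{\sqrt{\operatorname{Var}W_t}}\Rightarrow\mathcal N(0,1)\qquad\text{and}\qquad\frac{EW_t}{\sqrt t}\to\frac{\sigma}{\sqrt{2\pi}}.$$

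*Moreover, $\operatorname{Var}(W_t)/\sqrt t$ lies between two positive constants for $t\ge1$.*

We keep Liggett's plan of passing through Bernoulli sums, and replace its two hard steps.

The first step is to show that a random exchange of two sites preserves stability. After the original proof by Borcea, Brändén and Liggett (2009), Liggett (2009) gave an elementary one by characterizing the stable polynomials $a+bz+cw+dzw$ through five inequalities on the coefficients. Borcea and Brändén (2009) gave another using the maximum principle and a case analysis; see also Wagner (2011, Lemma 4.3). We need no such characterization. It is enough to compare both $h(z,w)$ and $h(w,z)$ with $h(z,z)$.

The second step is the lower bound on $\operatorname{Var}W_t$. Liggett compares two interacting particles with two independent ones. He then uses local and conditional central limit theorems to show that the covariances cancel only a fraction of the sum of the variances. Vandenberg-Rodes (2010) shortened this by writing both sums as integrals and comparing the integrands. He obtained $\operatorname{Var}W_t\to\infty$, and hence the central limit theorem, in a much more general setting. His argument still uses the two-particle semigroups and the comparison inequality between them. We use instead the two inequalities

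$$\operatorname{Var}W_t\ \ge\ EW_t\cdot P(W_t=0)^{1/EW_t},\qquad P(W_t=0)\ \ge\ e^{-\sigma\sqrt{2t}} .$$

The first follows from the inequality of arithmetic and geometric means, and the second from reversibility and Cauchy–Schwarz.

Section 2 collects the facts about Bernoulli sums. Theorems 1 and 2 are proved in Section 3, where the comparison inequality is also avoided, and Theorem 3 in Section 4. Section 5 contains the stability argument. Apart from the construction of the process and of $\mu_\alpha$, we quote only classical results on sums of independent variables.

## 2. Limit theorems for Bernoulli sums

We use the stirring construction of the process. Attach to each pair $\{x,y\}$ of distinct sites an independent Poisson clock of rate $p(x,y)$, and exchange the contents of the two sites when it rings. Let $\pi_t(x)$ be the position at time $t$ of the content that started at $x$. Then $\pi_t$ is a random permutation of $S$, each path $t\mapsto\pi_t(x)$ is a copy of $X_t$ started at $x$, and $\eta_t=\eta_0\circ\pi_t^{-1}$. Reversing the clocks on $[0,t]$ shows that

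$$\pi_t^{-1}\text{ and }\pi_t\text{ have the same law.}\tag{2.1}$$

Call a random variable a *Bernoulli sum* if it is distributed as a finite sum of independent Bernoulli variables, not necessarily with equal parameters. The following consequence of stability is from Liggett (2009). We prove it from scratch in Section 5.

**Proposition 2.1.** *Let $A$ be finite, and let $\eta_0$ have a product law, possibly a point mass. Then $\sum_{x\in A}\eta_t(x)$ is a Bernoulli sum with $|A|$ terms. So is $N(A)$ under $\mu_\alpha$.*

As Vandenberg-Rodes (2010) pointed out, infinite sets require an additional argument. For our purposes it suffices to pass to the limit in three inequalities.

**Proposition 2.2.** *Let $N$ be an increasing limit of Bernoulli sums, with finite mean $m$ and variance $v$. Then $v\le m$, and the following hold.*

(a) $\displaystyle\sum_{k\ge0}\Big|P(N=k)-e^{-m}\frac{m^k}{k!}\Big|\le2(m-v)$.

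(b) *If $v>0$, then $|P(N\le r)-P(m+\sqrt v\,Z\le r)|\le C_0/\sqrt v$ for all real $r$, where $Z$ is standard normal and $C_0$ is an absolute constant.*

(c) *If $m>0$, then $v\ge m\,P(N=0)^{1/m}$.*

*Proof.* Suppose first that $N=\sum_i\zeta_i$ is a Bernoulli sum with parameters $q_i>0$. Then $m-v=\sum_iq_i^2\ge0$. Le Cam's (1960) inequality bounds the left side of (a) by $2\sum_i q_i^2$. The Berry–Esseen inequality (Petrov (1975), Chapter V, Theorem 3) bounds the difference in (b) by $C_0v^{-3/2}\sum_iE|\zeta_i-q_i|^3$, and the last sum is at most $v$.

For (c), apply the inequality of arithmetic and geometric means with weights $q_i/m$:

$$\frac vm=\sum_i\frac{q_i}m(1-q_i)\ \ge\ \prod_i(1-q_i)^{q_i/m}\ \ge\ \prod_i(1-q_i)^{1/m}=P(N=0)^{1/m}.$$

Now let $N_j\uparrow N$, where the $N_j$ are Bernoulli sums. Since $EN_j^2\le m+m^2$, monotone convergence shows that the means and variances converge to those of $N$. Almost surely $N_j=N$ for large $j$, so the laws converge in total variation. All the inequalities therefore pass to the limit. ∎

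By Proposition 2.1, Proposition 2.2 applies to $N(S_n)$ under $\mu_\alpha$, and to $W_t$ once its mean is known to be finite.

## 3. The stationary measures

For $A\subset S$, let $A_s=\pi_s(A)$. The indicator of $A_s$ is the exclusion process started from the indicator of $A$, and by (2.1),

$$P(x\in A_s)=P^x(X_s\in A).\tag{3.1}$$

The next identity is Liggett's covariance formula in summed form. We derive it from a single computation for the chain $A_s$.

**Proposition 3.1.** *If $\alpha(A)<\infty$, then under $\mu_\alpha$ we have $EN(A)=\alpha(A)$ and $\operatorname{Var}N(A)=V(A)-D(A)$, where*

$$D(A)=\sum_{x,y}\Delta(x,y)\int_0^\infty P(x,y\in A_s)\,ds .$$

*Proof.* Put $f(B)=\sum_{x,y\in B,\,x\ne y}\alpha(x)\alpha(y)$. Since $f(A)+\alpha(A)-\alpha(A)^2=V(A)$, it suffices to show that

$$EN(A)=\alpha(A),\qquad E\big[N(A)(N(A)-1)\big]+D(A)=f(A).\tag{3.2}$$

By monotone convergence we may assume that $A$ is finite.

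Start the process from the product measure with marginals $\alpha$. By (2.1), $\sum_{x\in A}\eta_t(x)$ has the same law as $\sum_{x\in A_t}\eta_0(x)$, where $A_t$ is independent of $\eta_0$. Its mean is therefore $E\alpha(A_t)=\alpha(A)$, and its second factorial moment is $Ef(A_t)$.

From a state $B$, the chain $A_s$ replaces $x\in B$ by $y\notin B$ at rate $p(x,y)$. Its generator $\Omega$ thus satisfies

$$\begin{aligned}\Omega f(B)&=2\sum_{x\in B,\ y\notin B}p(x,y)[\alpha(y)-\alpha(x)][\alpha(B)-\alpha(x)]\\&=-2\sum_{x,y\in B}p(x,y)[\alpha(y)-\alpha(x)][\alpha(B)-\alpha(x)]\ =\ -\sum_{x,y\in B}\Delta(x,y).\end{aligned}$$

The second equality uses that $\alpha$ is harmonic. The third follows by averaging the summand with the one obtained by interchanging $x$ and $y$. On sets of size $|A|$, both $f$ and the total jump rate are bounded, so

$$Ef(A_t)=f(A)-\sum_{x,y}\Delta(x,y)\int_0^tP(x,y\in A_s)\,ds.$$

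Letting $t\to\infty$ gives (3.2). ∎

*Proof of Theorem 1.* By Proposition 3.1,

$$EN(S_n)-\operatorname{Var}N(S_n)=\sum_{x\in S_n}\alpha(x)^2+D(S_n).$$

The sum on the right tends to $0$ by (a). In view of Proposition 2.2(a), it remains to prove that $D(S_n)\to0$.

Take $A=S_n$ and write $u_n(s,x)=P^x(X_s\in S_n)$. For $x\neq y$, Proposition 2.1 says that $|A_s\cap\{x,y\}|$ is a Bernoulli sum with two parameters $q_1,q_2$. By (3.1), $q_1+q_2=u_n(s,x)+u_n(s,y)$. Hence

$$P(x,y\in A_s)=q_1q_2\le\Big(\frac{q_1+q_2}2\Big)^2\le\frac{u_n(s,x)^2+u_n(s,y)^2}2 .$$

If $C$ denotes the supremum in (b), the symmetry of $\Delta$ gives

$$D(S_n)\le\sum_{x,y}\Delta(x,y)\int_0^\infty u_n(s,x)^2\,ds\le C\sum_{x,y}\Delta(x,y)\sup_su_n(s,x).$$

Since $\Phi(\alpha)<\infty$, it is enough by dominated convergence to show that $\sup_su_n(s,x)\to0$ for each $x$.

This last step is as in Liggett (2009). We may assume $\alpha\not\equiv0$, so that $\alpha>0$ everywhere by irreducibility. By (a), each site then belongs to only finitely many $S_n$, and so $p^{(k)}(x,S_n)\to0$ for each $k$. For every $K$,

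$$u_n(s,x)=\sum_{k\ge0}e^{-s}\frac{s^k}{k!}\,p^{(k)}(x,S_n)\le\sum_{k\le K}p^{(k)}(x,S_n)+C\sup_{k>K}e^{-k}\frac{k^k}{k!}.$$

The right side does not depend on $s$. Let $n\to\infty$, and then let $K\to\infty$ using Stirling's formula. ∎

*Proof of Theorem 2.* Bounding $P(x,y\in A_s)$ by $P(x\in A_s)$ and using (3.1), we get $0\le D(A)\le\Phi(\alpha)\sup_xG(x,A)$. Therefore

$$1\ \ge\ \frac{\operatorname{Var}N(S_n)}{V(S_n)}\ \ge\ 1-\Phi(\alpha)\,\frac{\sup_xG(x,S_n)}{V(S_n)} .$$

Together with (1.1), this gives the assertions about the ratio. In particular $\operatorname{Var}N(S_n)\to\infty$, and Proposition 2.2(b) gives the normal limit. ∎

## 4. The current in one dimension

In this section $\eta_0$ is the indicator of $\{x\le0\}$, and the walk $X_t$ starts at $0$. It is symmetric, with $EX_t^2=\sigma^2t$, and $\sigma>0$ by irreducibility. By (2.1), for $k\ge1$,

$$P(\eta_t(k)=1)=P(\eta_t(1-k)=0)=P(X_t\ge k).\tag{4.1}$$

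We begin with the return probability. Bounding such a probability below by Cauchy–Schwarz is a standard device for symmetric Markov chains; see, for example, Coulhon and Grigor'yan (1997). The product estimate in the proof is the familiar one from the theory of integer partitions.

**Proposition 4.1.** *For every $t>0$, $P(W_t=0)\ge e^{-\sigma\sqrt{2t}}$.*

*Proof.* Let $s=t/2$, and define

$$\ell(\xi)=\sum_{x\in\mathbb Z}\big|x-\tfrac12\big|\,|\xi(x)-\eta_0(x)| .$$

By (4.1),

$$E\ell(\eta_s)=\sum_{k\ge1}(2k-1)P(X_s\ge k)=E(X_s^+)^2=\frac{\sigma^2t}4 .$$

In particular, $\eta_s$ lies almost surely in the countable set of configurations that differ from $\eta_0$ at finitely many sites. Sums over $\xi$ below run over this set. For $\beta>0$,

$$\sum_\xi e^{-\beta\ell(\xi)}=\prod_x\big(1+e^{-\beta|x-1/2|}\big)\le\exp\Big(\sum_xe^{-\beta|x-1/2|}\Big)=\exp\Big(\frac1{\sinh(\beta/2)}\Big)\le e^{2/\beta}.$$

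Let $\kappa(\xi)=P(\eta_s=\xi)$. By (2.1), the probability of going from $\xi$ to $\eta_0$ in time $s$ is also $\kappa(\xi)$. The Markov property then gives

$$P(W_t=0)\ge P(\eta_t=\eta_0)\ge\sum_\xi\kappa(\xi)^2 .$$

By the inequalities of Jensen and Cauchy–Schwarz,

$$e^{-\beta\sigma^2t/4}\le\Big(\sum_\xi\kappa(\xi)e^{-\beta\ell(\xi)/2}\Big)^2\le e^{2/\beta}\sum_\xi\kappa(\xi)^2 .$$

Thus $P(W_t=0)\ge\exp(-2/\beta-\beta\sigma^2t/4)$. Take $\beta=\sqrt8/(\sigma\sqrt t)$. ∎

*Proof of Theorem 3.* By (4.1), the mean $m_t=EW_t$ equals $EX_t^+$. The variables $X_t/\sqrt t$ are bounded in $L^2$ and converge in law to $\mathcal N(0,\sigma^2)$, so $m_t/\sqrt t\to\sigma/\sqrt{2\pi}$. As $m_t$ is positive and continuous for $t>0$, the ratio $m_t/\sqrt t$ lies between two positive constants for $t\ge1$.

Propositions 2.2 and 4.1 give

$$m_t\exp\Big(-\frac{\sigma\sqrt{2t}}{m_t}\Big)\le\operatorname{Var}W_t\le m_t .$$

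Hence $\operatorname{Var}(W_t)/\sqrt t$ also lies between two positive constants for $t\ge1$. The normal limit follows from Proposition 2.2(b). ∎

## 5. Stability under stirring

It remains to prove Proposition 2.1. The statement of the following lemma is due to Borcea, Brändén and Liggett (2009). The convexity used in our proof is the same as in the classical proof of Laguerre's theorem on polar derivatives (see Marden (1966)).

**Lemma 5.1.** *Let $U\subset\mathbb C$ be an open half plane, and suppose that $h(z,w)=a+bz+cw+dzw$ has no zero in $U\times U$. Then neither does $\theta h(z,w)+(1-\theta)h(w,z)$, for any $\theta\in[0,1]$.*

*Proof.* After the same affine change in both variables, we may take $U=\{\operatorname{Re}z>0\}$. Fix $z\in U$. The function $w\mapsto1+\gamma(w-z)$ has no zero in $U$ exactly when $\gamma=0$ or $\operatorname{Re}(z-1/\gamma)\le0$, that is, when

$$|\gamma|^2\operatorname{Re}z\le\operatorname{Re}\gamma .$$

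These $\gamma$ form a disk. The functions $h(z,w)/h(z,z)$ and $h(w,z)/h(z,z)$ are affine in $w$, equal to $1$ at $w=z$, and without zeros in $U$. So both have the form $1+\gamma(w-z)$ with $\gamma$ in the disk. Since the disk is convex, so does every convex combination of them. ∎

*Proof of Proposition 2.1.* A *random exchange* will mean exchanging the values at a given pair of sites with a given probability, independently of everything else.

Suppose first that $\eta$ is obtained from a product measure, with marginals $\rho(x)$, by finitely many random exchanges. Let $F$ be a finite set containing $A$ and all the pairs involved, and consider

$$Q(z)=E\prod_{x\in F}z_x^{\eta(x)},$$

which is affine in each variable. Fix $w\in\mathbb C\setminus(-\infty,0]$ and let $U=\{z:\operatorname{Re}(z/\sqrt w)>0\}$, using the principal square root. This half plane contains $1$ and $w$, but not $0$.

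Before any exchange, $Q(z)=\prod_x[1-\rho(x)+\rho(x)z_x]$. For $z\in U^F$ each factor lies in $U$, so $Q$ has no zero in $U^F$. A random exchange replaces $Q$ by a convex combination of $Q$ and the same polynomial with two variables interchanged. Fixing the other variables in $U$ and applying Lemma 5.1, we see that the new polynomial has no zero in $U^F$ either.

After the last exchange, set $z_x=w$ for $x\in A$ and $z_x=1$ otherwise. This gives $Ew^{N(A)}\ne0$. Since $w$ was arbitrary, the polynomial $Ew^{N(A)}$ has all its zeros in $(-\infty,0]$. It has degree at most $|A|$ and equals $1$ at $w=1$, so

$$Ew^{N(A)}=\prod_{i=1}^{|A|}(1-q_i+q_iw)\qquad\text{with }q_i\in[0,1].$$

In other words, $N(A)$ is a Bernoulli sum with $|A|$ terms. (This passage from real zeros to independent summands is classical; see Harper (1967).) The laws of such sums form a closed set, because $[0,1]^{|A|}$ is compact.

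Next we approximate $\eta_t$. Enumerate the pairs of sites, and divide $[0,t]$ into $k$ equal intervals. For each interval in turn, go through the first $k$ pairs in order, and exchange the values at a pair if its clock rings during that interval. These are finitely many random exchanges. Call the resulting configuration $\eta^{(k)}$.

Almost surely, the stirring paths traced backward from $A$ at time $t$ visit finitely many sites. The clocks of the pairs meeting those sites ring finitely often in $[0,t]$, and at distinct times. For large $k$, all these rings belong to the first $k$ pairs and fall in different intervals, and then $\eta^{(k)}=\eta_t$ on $A$. By closedness, $\sum_{x\in A}\eta_t(x)$ is a Bernoulli sum with $|A|$ terms. Letting $t\to\infty$ and using closedness again gives the statement for $\mu_\alpha$. ∎

## References

J. Borcea and P. Brändén, The Lee–Yang and Pólya–Schur programs. II. Theory of stable polynomials and applications, *Comm. Pure Appl. Math.* **62** (2009), 1595–1631.

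J. Borcea, P. Brändén and T. M. Liggett, Negative dependence and the geometry of polynomials, *J. Amer. Math. Soc.* **22** (2009), 521–567.

T. Coulhon and A. Grigor'yan, On-diagonal lower bounds for heat kernels and Markov chains, *Duke Math. J.* **89** (1997), 133–199.

L. H. Harper, Stirling behavior is asymptotically normal, *Ann. Math. Statist.* **38** (1967), 410–414.

L. Le Cam, An approximation theorem for the Poisson binomial distribution, *Pacific J. Math.* **10** (1960), 1181–1197.

T. M. Liggett, *Interacting Particle Systems*, Springer, New York, 1985.

T. M. Liggett, Distributional limits for the symmetric exclusion process, *Stochastic Process. Appl.* **119** (2009), 1–15; arXiv:0710.3606.

M. Marden, *Geometry of Polynomials*, 2nd ed., American Mathematical Society, Providence, 1966.

R. Pemantle, Towards a theory of negative dependence, *J. Math. Phys.* **41** (2000), 1371–1390.

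V. V. Petrov, *Sums of Independent Random Variables*, Springer, Berlin, 1975.

A. Vandenberg-Rodes, A limit theorem for particle current in the symmetric exclusion process, *Electron. Commun. Probab.* **15** (2010); arXiv:1002.4148.

D. G. Wagner, Multivariate stable polynomials: theory and applications, *Bull. Amer. Math. Soc.* **48** (2011), 53–84.
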